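# Optimal stopping for dynamic convex risk measures without domination or continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar, Karatzas and Yao proved a minimax theorem, and the existence of an optimal stopping time, for dynamic convex risk measures in a Brownian filtration. We prove both for every measurable time-consistent penalty on a space of continuous or càdlàg paths. No reference measure, compactness, boundedness of the reward, or continuity in $\omega$ is assumed. The game has a value for every right-continuous reward. It has a value and an optimal stopping time for every reward with upper semicontinuous paths. The stopping times are Borel, although the value function need not be. We also obtain saddle points, and we show that one-sided upper semicontinuity of the paths is not enough.

## 1. Introduction

We study the game
$$\sup_\tau\inf_P\big\{E^P[Y_\tau]+\text{penalty of }P\text{ up to time }\tau\big\}.$$
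It is the dual form of minimizing a dynamic convex risk measure of $Y_\tau$.

### Previous results

*With a reference measure.* Bayraktar, Karatzas and Yao [BKY, Theorem 3.1] consider measures equivalent to Wiener measure, with a penalty $\int f(t,\theta_t)\,dt$ on the drift. They obtain a value and an optimal stopping time for bounded, right-continuous, quasi-left-continuous $Y$. They obtain a saddle point for continuous $Y$ under three further hypotheses (H1)–(H3) on $f$. Related results cover stable families of equivalent measures [T], unbounded continuous rewards with quadratic drivers [BY1], and Lipschitz drivers with jumps [QS] or irregular rewards [GIOQ].

*Without a reference measure.* The strongest continuous-time results I know are the following. All concern continuous state paths.

- Nutz and Zhang [NZ] treat sublinear expectations, that is, penalties with values in $\{0,\infty\}$. The reward is bounded and satisfies a one-sided uniform continuity condition in $(t,\omega)$. They also assume uniform continuity of the conditional expectations in $\omega$, and a uniform bound on the oscillation of the paths.
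- Bayraktar and Yao [BY2] allow unbounded rewards and a weaker pasting property. They retain continuity assumptions on the reward and on the value function.
- Perninge [P1, P2] treats controlled, possibly degenerate, Lipschitz SDEs with a compact control set. The reward satisfies a local version of the same one-sided uniform continuity condition.

In all of these, $Y_t$ is continuous in $\omega$ and $Y$ is càdlàg without downward jumps. Results under measurability assumptions alone are known in discrete time [MS, BHZ].

### What is new

Theorem 1 removes all continuity in $\omega$ from the non-dominated theory. It also allows general penalties, jumps, and rewards that are integrable only under each measure separately. It weakens the regularity in time as well. For example, it covers the digital reward $1_F(X_t)$ for closed $F$ and continuous $X$, which lies outside [BKY] even in their Brownian model. Section 8 deduces the minimax and existence statements of [BKY] and [NZ].

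Theorem 2 extends the saddle point theorem of [NZ]. For convex lower semicontinuous $f$, Corollary 8 removes (H1), (H3) and the continuity of $Y$ from the saddle point theorem of [BKY].

The structural assumptions of [BY2, P1, P2] are formulated differently from ours, and I do not claim those papers as formal special cases. Our optimal stopping times belong to the right-continuous filtration, as in [BKY]. This is unavoidable in the present generality (Section 9).

### Method

We use classical $\varepsilon$-contact times [EK], pasting as in [KZ, BKY], the analytic-set framework of [NvH], and countable families of stopping times as in [BY2]. Working with subsolutions is in the spirit of the stochastic Perron method [BSî].

There are two new steps. Proposition 6 uses the reflection theorem of descriptive set theory to replace the value function by a Borel subsolution. Proposition 7 is a verification theorem that needs no path regularity of the subsolution.

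## 2. Setting and results

Fix $T\in(0,\infty)$. Let $\Omega$ be the space of continuous paths, or of càdlàg paths, from $[0,T]$ to a Polish space. Let $X$ be the canonical process, $\mathcal F_t=\sigma(X_u:u\le t)$ and $\omega^t=\omega(\cdot\wedge t)$.

Let $\mathcal T$ be the set of maps $\tau:\Omega\to[0,T]$ with $\{\tau<t\}\in\mathcal F_t$ for all $t$. No completion is involved, so these maps are Borel. The set $\mathcal T$ is closed under monotone limits.

Let $\mathfrak M_t(\omega)$ be the set of probability measures concentrated on the paths that agree with $\omega$ on $[0,t]$. The set $\mathfrak M_t=\bigcup_\omega\mathfrak M_t(\omega)$ is Borel for the weak topology. We write $P^{t,\omega}\in\mathfrak M_t(\omega)$ for the conditional distribution of $P$ given $\mathcal F_t$. We choose it to be a Borel function of $(P,\omega^t)$ [BS, Proposition 7.27].

A function $h$ with values in $(-\infty,\infty]$ is *lower semianalytic* (l.s.a.) if every set $\{h<c\}$ is analytic. We use the following facts [BS, Lemma 7.30 and Propositions 7.47, 7.48, 7.50].

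- **(L1)** L.s.a. functions are universally measurable. The class is closed under sums, countable suprema, multiplication by indicators of Borel sets, and precomposition with Borel maps.
- **(L2)** If $h(u,\omega)\ge0$ is l.s.a., so is $(u,P)\mapsto E^P[h(u,\cdot)]$.
- **(L3)** The infimum of an l.s.a. function over the sections of an analytic set is l.s.a. Where it is finite, there are universally measurable $\delta$-minimizers for every $\delta>0$.

### Penalties

We are given functions $\alpha_{s,t}:\mathfrak M_s\to[0,\infty]$ for $0\le s\le t\le T$, with $\alpha_{t,t}=0$. Throughout we assume:

- **(A1)** $\alpha_{s,t}$ is l.s.a., and $\alpha_{s,t}(P)$ depends only on $P|_{\mathcal F_t}$.
- **(A2)** $\alpha_{r,t}(P)=\alpha_{r,s}(P)+E^P[\alpha_{s,t}(P^{s,\cdot})]$ for $r\le s\le t$ and $P\in\mathfrak M_r$.
- **(A3)** $\inf_{P\in\mathfrak M_s(\omega)}\alpha_{s,T}(P)=0$ for all $s,\omega$.

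Condition (A2) is the usual dual form of time consistency [FP, B, CK], and (A3) is normalization. Convexity of $\alpha$ is not required.

Fix $\bar\omega\in\Omega$ and put
$$\mathcal P=\{P\in\mathfrak M_0(\bar\omega):\alpha_{0,T}(P)<\infty\},\qquad U(\xi)=\inf_{P\in\mathcal P}\{E^P[\xi]+\alpha_{0,T}(P)\}.$$
The risk measure is $-U$. Everything below applies equally at any other initial time and history.

Let $\mathbb D_n=\{kT2^{-n}:0\le k\le2^n\}$ and $\mathbb D=\bigcup_n\mathbb D_n$. For $s\le t$ in $\mathbb D$, let $\mathcal S_{s,t}$ be the set of $(\mathcal F_u)$-stopping times with finitely many values, all in $\mathbb D\cap[s,t]$.

If $P\in\mathfrak M_s$ and $\rho\in\mathcal S_{s,T}$ takes its values in a grid $s=t_0<\dots<t_N=T$ of points of $\mathbb D$, set
$$\alpha_{s,\rho}(P)=\sum_{i<N}E^P[1_{\{\rho>t_i\}}a_i],\qquad a_i=\alpha_{t_i,t_{i+1}}(P^{t_i,\cdot}).\tag{1}$$
For $\tau\in\mathcal T$, let $\tau^{(n)}=\min\{t\in\mathbb D_n:t>\tau\}\wedge T\in\mathcal S_{0,T}$, and define
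$$\alpha_{\tau+}(P)=\lim_n\downarrow\alpha_{0,\tau^{(n)}}(P),\qquad P\in\mathcal P.$$
In the model of [BKY], this is $E^P\int_0^\tau f(t,\theta^P_t)\,dt$.

### Rewards

A *reward* is a real progressively measurable process $Y$ with $E^P[\sup_t|Y_t|]<\infty$ for each $P\in\mathcal P$. We call it *right-continuous* if its paths are right-continuous $P$-a.s. for each $P\in\mathcal P$. We call it *regular* if in addition
$$\liminf_nE^P[Y_{\tau_n}]\le E^P[Y_\tau]\quad\text{whenever }P\in\mathcal P\text{ and }\tau_n\uparrow\tau\text{ in }\mathcal T.$$
The payoff and the upper value of the game are
$$J(\tau,P)=E^P[Y_\tau]+\alpha_{\tau+}(P),\qquad v=\inf_{P\in\mathcal P}\sup_{\tau\in\mathcal T}J(\tau,P).$$

**Theorem 1.** *Let $Y$ be a reward.*

*(a) If $Y$ is right-continuous, then*
$$\sup_{\tau\in\mathcal T}U(Y_\tau)=\sup_{\tau\in\mathcal T}\inf_{P\in\mathcal P}J(\tau,P)=\inf_{P\in\mathcal P}\sup_{\tau\in\mathcal T}J(\tau,P).\tag{2}$$

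*(b) If $Y$ is the pointwise limit of a nonincreasing sequence of regular rewards, then (2) holds and $U(Y_{\tau^*})=v$ for some $\tau^*\in\mathcal T$. This applies in each of the following cases:*

1. *$Y$ is regular;*
2. *every path of $Y$ is upper semicontinuous;*
3. *$Y_t=g(t,X_t)$ with $g$ bounded and upper semicontinuous, and $X$ is quasi-left-continuous under each $P\in\mathcal P$.*

*(c) Suppose every path of $Y$ is right-continuous and satisfies $Y_t\ge\liminf_{u\uparrow t}Y_u$ for $t>0$. Then (2) holds, with the same value, when $\mathcal T$ is replaced by the stopping times of the raw filtration $(\mathcal F_t)$.*

**Theorem 2.** *Let $Y$ be a right-continuous reward, and let $\mathcal K_c=\{P\in\mathcal P:\alpha_{0,T}(P)\le c\}$ for $c<\infty$. Assume one of the following.*

*(i) $Y$ is bounded, and each $\mathcal K_c$ is sequentially compact for setwise convergence.*

*(ii) $\Omega$ consists of continuous paths, $Y$ is bounded below, each $Y_t$ is lower semicontinuous on $\Omega$, and each $\mathcal K_c$ is weakly compact.*

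*Then some $P^*\in\mathcal P$ attains the infimum defining $v$. If $Y$ is regular, then $(\tau^*,P^*)$ is a saddle point:*
$$J(\tau,P^*)\le J(\tau^*,P^*)\le J(\tau^*,P)\qquad(\tau\in\mathcal T,\ P\in\mathcal P).$$

## 3. Stopped penalties

Given $P$, write $C_t=\alpha_{t,T}(P^{t,\cdot})$ for the penalty remaining at time $t$.

**Lemma 3.** *Let $s\le t$ be in $\mathbb D$, $P\in\mathfrak M_s$ and $\rho\in\mathcal S_{s,T}$.*

*(i) $\alpha_{s,\rho}(P)$ does not depend on the grid. It is nondecreasing in $\rho$, is l.s.a. in $P$, and depends only on $P|_{\mathcal F_\rho}$.*

*(ii) $\alpha_{s,\rho}(P)=\alpha_{s,\rho\wedge t}(P)+E^P[1_{\{\rho\ge t\}}\alpha_{t,\rho\vee t}(P^{t,\cdot})]$.*

*(iii) If $\rho\ge t$, then $\alpha_{t,\rho}(P^{t,\cdot})+E^P[C_\rho\mid\mathcal F_t]=C_t$ a.s. In particular, $\alpha_{s,\rho}(P)+E^P[C_\rho]=\alpha_{s,T}(P)$.*

*(iv) $\alpha_{s,\rho}(P)=\inf\{\alpha_{s,T}(P'):P'=P\text{ on }\mathcal F_\rho\}$.*

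*Moreover:*

*(v) If $P\in\mathcal P$ and $\tau_n\downarrow\tau$ in $\mathcal T$, then $\alpha_{\tau_n+}(P)\downarrow\alpha_{\tau+}(P)$.*

*(vi) $U(Y_\tau)=\inf_{P\in\mathcal P}J(\tau,P)$ for every reward $Y$ and every $\tau\in\mathcal T$.*

*Proof.* We use the standard fact that, for $t\le u$ and $P$-a.e. $\omega$, the kernel $P^{u,\cdot}$ is also a conditional distribution of $P^{t,\omega}$ given $\mathcal F_u$.

(i) For $t_i<u<t_{i+1}$, (A2) gives
$$a_i=\alpha_{t_i,u}(P^{t_i,\cdot})+E^P[\alpha_{u,t_{i+1}}(P^{u,\cdot})\mid\mathcal F_{t_i}]\quad\text{a.s.}$$
Since $\{\rho>u\}=\{\rho>t_i\}\in\mathcal F_{t_i}$, refining the grid does not change (1). Monotonicity follows by using a common grid. Measurability follows from (L1) and (L2).

Suppose $P'=P$ on $\mathcal F_\rho$. Then the two measures agree on the sets $A\cap\{\rho>t_i\}$ with $A\in\mathcal F_{t_{i+1}}$. Their conditional distributions given $\mathcal F_{t_i}$ therefore agree on the countably generated $\sigma$-field $\mathcal F_{t_{i+1}}$, a.s. on $\{\rho>t_i\}$. By (A1), each term of (1) is the same for $P$ and $P'$.

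(ii), (iii) Take a grid containing $t=t_j$. Applying (1) to $P^{t_j,\omega}$ gives
$$\alpha_{t_j,\rho\vee t_j}(P^{t_j,\cdot})=\sum_{i\ge j}E^P[1_{\{\rho>t_i\}}a_i\mid\mathcal F_{t_j}]\quad\text{a.s.}\tag{3}$$
This proves (ii). The case $\rho\equiv T$ gives $C_{t_l}=\sum_{i\ge l}E^P[a_i\mid\mathcal F_{t_l}]$ for each $l$. Hence, for $\rho\ge t_j$,
$$E^P[C_\rho\mid\mathcal F_{t_j}]=\sum_{i\ge j}E^P[1_{\{\rho\le t_i\}}a_i\mid\mathcal F_{t_j}].$$
Adding this to (3) proves (iii).

(iv) The inequality "$\le$" follows from (i). Conversely, (A3) and (L3) give $\mathcal F_{t_i}$-measurable kernels $\kappa_i$ such that $\kappa_i(\omega)\in\mathfrak M_{t_i}(\omega)$ and $\alpha_{t_i,T}(\kappa_i(\omega))\le\delta$ for $P$-a.e. $\omega$. Put $P'=\sum_i\int_{\{\rho=t_i\}}\kappa_i\,dP$. Then $P'=P$ on $\mathcal F_\rho$, and $(P')^{t_i,\cdot}=\kappa_i$ a.s. on $\{\rho=t_i\}$. By (i) and (iii), $\alpha_{s,T}(P')\le\alpha_{s,\rho}(P)+\delta$.

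(v) For fixed $k$ and $\omega$, we have $\tau_n^{(k)}(\omega)=\tau^{(k)}(\omega)$ for large $n$. Dominated convergence in (1), on the grid $\mathbb D_k$, gives $\lim_n\alpha_{\tau_n+}(P)\le\alpha_{0,\tau^{(k)}}(P)$. Let $k\to\infty$. The reverse inequality holds by monotonicity.

(vi) The inequality "$\ge$" holds because $\alpha_{\tau+}\le\alpha_{0,T}$. Since $Y_\tau$ is $\mathcal F_{\tau^{(n)}}$-measurable, (iv) gives $U(Y_\tau)\le E^P[Y_\tau]+\alpha_{0,\tau^{(n)}}(P)$. Let $n\to\infty$. ∎

## 4. Borel subsolutions

Fix a Borel function $\Lambda:\Omega\to[0,\infty]$ that is integrable under every $P\in\mathcal P$. Consider a reward $Y$ with $|Y_t|\le\Lambda$ for all $t\in\mathbb D$. For $s\in\mathbb D$, put
$$\mathcal P_s(\omega)=\{P\in\mathfrak M_s(\omega):\alpha_{s,T}(P)+E^P[\Lambda]<\infty\}.$$
This correspondence has an analytic graph, and $\mathcal P_0(\bar\omega)=\mathcal P$. If $P\in\mathcal P_s(\omega)$ and $t\ge s$, then $P^{t,\cdot}\in\mathcal P_t(\cdot)$ $P$-a.s., by (A2).

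For $s<t$ in $\mathbb D$, $P\in\mathcal P_s(\omega)$ and an l.s.a. function $h\ge Y_t$, define
$$\Gamma_{s,t}(h;P)=\sup_{\rho\in\mathcal S_{s,t}}\Big\{E^P\big[Y_\rho1_{\{\rho<t\}}+h1_{\{\rho=t\}}\big]+\alpha_{s,\rho}(P)\Big\}.\tag{4}$$

A *subsolution for $Y$* is a family $(W_t)_{t\in\mathbb D}$ of l.s.a. functions such that $W_t(\omega)=W_t(\omega^t)$, $W_t\ge Y_t$, $W_T=Y_T$, and
$$W_s(\omega)\le\Gamma_{s,t}(W_t;P)\qquad\text{for all }s<t\text{ in }\mathbb D,\ \omega\in\Omega,\ P\in\mathcal P_s(\omega).\tag{5}$$
It is *Borel* if every $W_t$ is Borel, and hence $\mathcal F_t$-measurable.

**Lemma 4.** *Let $(\mathcal A_u)_{u\in\mathbb D}$ be increasing algebras with $\sigma(\mathcal A_u)=\mathcal F_u$. The supremum in (4) is unchanged if we require $\{\rho=u\}\in\mathcal A_u$ for all $u$.*

*Proof.* Let $\rho$ have values $u_1<\dots<u_m$. Choose $A_i^n\in\mathcal A_{u_i}$ with $P(A_i^n\triangle\{\rho=u_i\})\le2^{-n}$. Let $\rho_n$ be the first $u_i$ for which $A_i^n$ occurs, and $u_m$ if there is none. Then $\rho_n$ has the required form, and a.s. $\rho_n=\rho$ for large $n$. Apply Fatou's lemma in (1) and (4), using the lower bound $-\Lambda$. ∎

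The algebras $\mathcal A_u$ can be chosen countable. Thus (4) is a supremum over a countable set of stopping times that does not depend on $h$ or $P$. By (L1), (L2) and Lemma 3(i), $\Gamma_{s,t}(h(u,\cdot);P)$ is l.s.a. in $(u,P)$ whenever $h\ge Y_t$ is jointly l.s.a.

For $s<T$, put
$$R_s(P)=\Gamma_{s,T}(Y_T;P),\qquad V_s(\omega)=\inf_{P\in\mathcal P_s(\omega)}R_s(P),$$
with $\inf\emptyset=\infty$. Put $V_T=Y_T$.

**Lemma 5.** *$V$ is a subsolution.*

*Proof.* Each $V_s$ is l.s.a. by (L3), and the choice $\rho=s$ shows that $V_s\ge Y_s$. For $t=T$, (5) holds by definition.

Fix $s<t<T$, $P\in\mathcal P_s(\omega)$ and $\delta>0$. We have
$$-\Lambda\le V_t\le R_t(P^{t,\cdot})\le E^P[\Lambda\mid\mathcal F_t]+C_t\qquad P\text{-a.s.}$$
Hence $\Delta=R_t(P^{t,\cdot})-V_t$ is nonnegative and integrable. By (L3), there is an $\mathcal F_t$-measurable kernel $\kappa$ with $\kappa\in\mathcal P_t(\cdot)$ and $R_t(\kappa)\le V_t+\delta$, $P$-a.s.

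Pasting $P$ with $\kappa$ could destroy integrability, so we truncate. Choose $B_k\in\mathcal F_t$ equal a.s. to $\{\alpha_{t,T}(\kappa)+E^\kappa[\Lambda]\le k\}$. Then $P(B_k)\to1$. Let $\kappa_k=\kappa$ on $B_k$ and $\kappa_k=P^{t,\cdot}$ elsewhere, and put $P_k=\int\kappa_k\,dP$.

The measure $P_k$ equals $P$ on $\mathcal F_t$ and has conditional distribution $\kappa_k$. By (A1) and (A2), it belongs to $\mathcal P_s(\omega)$. For $\rho\in\mathcal S_{s,T}$, Lemma 3(i) and (ii) give
$$\begin{aligned}E^{P_k}[Y_\rho]+\alpha_{s,\rho}(P_k)&\le E^P\big[Y_\rho1_{\{\rho<t\}}+R_t(\kappa_k)1_{\{\rho\ge t\}}\big]+\alpha_{s,\rho\wedge t}(P)\\&\le\Gamma_{s,t}(V_t;P)+\delta+E^P[\Delta1_{B_k^c}].\end{aligned}$$
The supremum of the left side over $\rho$ is at least $V_s(\omega)$. Let $k\to\infty$ and then $\delta\to0$. ∎

The function $V_t$ need not be Borel. For example, take $\alpha\equiv0$, $Y_t=0$ for $t<T$, and $Y_T=1_{B^c}$ with $B$ Borel. Then $\{V_t=0\}$ is a projection of $B$.

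To get around this we use the **first reflection theorem** [Ke, Theorem 35.10]:

> Let $\Phi$ be a collection of subsets of a Polish space $\Xi$. Suppose that, for every Polish space $N$ and every coanalytic $A\subset N\times\Xi$, the set $\{u\in N:A_u\in\Phi\}$ is coanalytic. Then every coanalytic member of $\Phi$ contains a Borel member of $\Phi$.

**Proposition 6.** *There is a Borel subsolution $W$ with $W_0(\bar\omega)=V_0(\bar\omega)$.*

*Proof.* Let $\mathcal H$ be the class of families $(H_t)_{t\in\mathbb D}$ such that $H_t$ is $\mathcal F_t$-measurable and $Y_t\le H_t\le V_t$. We claim that for each $H\in\mathcal H$ there is $H'\in\mathcal H$ with
$$H_s(\omega)\le\Gamma_{s,t}(H'_t;P)\qquad\text{for all }s<t,\ \omega,\ P\in\mathcal P_s(\omega).\tag{6}$$

Let $\Xi=\mathbb D\times\Omega\times\mathbb Q$, with the discrete topology on the countable factors. For $A\subset\Xi$, put
$$H^A_t(\omega)=Y_t(\omega)\vee\sup\{q:(t,\omega^t,q)\in A\}.$$
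Then
$$\{H_t^A\le c\}=\{Y_t\le c\}\cap\bigcap_{q>c}\{\omega:(t,\omega^t,q)\notin A\},$$
so $H^A_t$ is l.s.a. when $A$ is coanalytic. Let $\Phi$ consist of the coanalytic sets $A$ for which $H'=H^A$ satisfies (6).

Let $A\subset N\times\Xi$ be coanalytic. The same formula shows that $H^{A_u}_t(\omega)$ is l.s.a. in $(u,\omega)$. For $s<t$ and $q\in\mathbb Q$, the set
$$\{(u,\omega,P):P\in\mathcal P_s(\omega),\ \Gamma_{s,t}(H^{A_u}_t;P)<q<H_s(\omega)\}$$
is therefore analytic. The countable union of the projections of these sets onto $N$ is $\{u:A_u\notin\Phi\}$. So $\Phi$ satisfies the hypothesis of the reflection theorem.

The set $A=\{(t,\omega,q):q\le V_t(\omega)\}$ is coanalytic and has $H^A=V$. It belongs to $\Phi$ by Lemma 5, since $H\le V$. It thus contains a Borel set $B\in\Phi$, and $H'=H^B$ proves the claim.

Define $H^0\in\mathcal H$ by $H^0_0=V_0(\bar\omega)$ on $\{X_0=\bar\omega(0)\}$, and $H^0=Y$ otherwise. Put $H^{n+1}=H^n\vee(H^n)'$ and $W=\sup_nH^n\in\mathcal H$. By (6) and monotonicity, $H^n_s(\omega)\le\Gamma_{s,t}(W_t;P)$ for every $n$. Taking the supremum over $n$ gives (5). ∎

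## 5. Verification

**Proposition 7.** *Let $Y$ be right-continuous, let $W$ be a Borel subsolution, and let $\varepsilon>0$. Then*
$$\tau=\inf\{t\in\mathbb D:W_t\le Y_t+\varepsilon\}$$
*belongs to $\mathcal T$, and $J(\tau,P)\ge W_0(\bar\omega)-\varepsilon$ for every $P\in\mathcal P$.*

*Proof.* We have $\tau\le T$, and $\{\tau<t\}$ is a countable union of sets in $\mathcal F_t$. So $\tau\in\mathcal T$.

Fix $P\in\mathcal P$ and write $E=E^P$. Take $\mathcal F_t$-measurable versions of $C_t$, and put
$$Z_t=Y_t-C_t,\qquad G_t=W_t-Y_t\ge0\qquad(t\in\mathbb D).$$
These variables are integrable, since (5) with terminal time $T$ gives $W_s\le E[\Lambda\mid\mathcal F_s]+C_s$ a.s. By Lemma 3(iii),
$$E[Y_\rho]+\alpha_{0,\rho}(P)=E[Z_\rho]+\alpha_{0,T}(P)\qquad(\rho\in\mathcal S_{0,T}).\tag{7}$$

**Step 1.** For $s<t$ in $\mathbb D$ and $B\in\mathcal F_s$, we claim that
$$E[1_B(Z_s+G_s)]\le\sup_{\eta\in\mathcal S_{s,t}}E\big[1_B(Z_\eta+G_t1_{\{\eta=t\}})\big].\tag{8}$$
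Let $(\eta_j)$ enumerate a countable family given by Lemma 4. Applying (5) to $P^{s,\omega}$ and using Lemma 3(iii), we get
$$Z_s+G_s\le\sup_jE[Z_{\eta_j}+G_t1_{\{\eta_j=t\}}\mid\mathcal F_s]\quad\text{a.s.}$$
The maximum over $j\le n$ is realized by a single element of $\mathcal S_{s,t}$, obtained by choosing the index $\mathcal F_s$-measurably. Monotone convergence gives (8).

**Step 2.** For $\sigma\in\mathcal S_{0,T}$, we claim that
$$\sup_{\rho\le\sigma}E[Z_\rho+G_\rho]\le m(\sigma):=\sup_{\rho\le\sigma}E[Z_\rho+G_\sigma1_{\{\rho=\sigma\}}],\tag{9}$$
where $\rho$ ranges over $\mathcal S_{0,T}$.

Take any grid $0=t_0<\dots<t_N=T$ in $\mathbb D$ containing the values of $\sigma$. For every $\rho\le\sigma$, whether or not its values lie in the grid, put
$$\Psi_i(\rho)=Z_\rho+G_\rho1_{\{\rho\in\{\sigma,t_i,\dots,t_N\}\}},\qquad m_i=\sup_{\rho\le\sigma}E[\Psi_i(\rho)].$$
Fix $i<N$ and $\rho\le\sigma$, and let $B=\{\rho=t_i<\sigma\}\in\mathcal F_{t_i}$. For $\eta\in\mathcal S_{t_i,t_{i+1}}$, let $\rho'=\eta$ on $B$ and $\rho'=\rho$ elsewhere. This is a stopping time. It satisfies $\rho'\le\sigma$, because $\sigma\ge t_{i+1}$ on $B$.

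Off $B$ we have $\Psi_i(\rho)=\Psi_{i+1}(\rho')$. On $B$ we have
$$\Psi_i(\rho)=Z_{t_i}+G_{t_i},\qquad\Psi_{i+1}(\rho')=Z_\eta+G_{t_{i+1}}1_{\{\eta=t_{i+1}\}}.$$
Thus (8) gives $m_i\le m_{i+1}$, and so $m_0\le m_N=m(\sigma)$. Any given $\rho\le\sigma$ satisfies $\Psi_0(\rho)=Z_\rho+G_\rho$ once the grid contains its values. This proves (9).

**Step 3.** Let $\sigma_n=\min\{t\in\mathbb D_n:G_t\le\varepsilon\}$. Then $\sigma_n\downarrow\tau$ and $G_{\sigma_n}\le\varepsilon$. In particular $m(\sigma_n)\le E[\Lambda]+\varepsilon$ is finite. Choose $\rho_n\le\sigma_n$ with
$$E[Z_{\rho_n}+G_{\sigma_n}1_{\{\rho_n=\sigma_n\}}]\ge m(\sigma_n)-1/n.\tag{10}$$
Comparing (10) with (9) gives $E[G_{\rho_n}1_{\{\rho_n<\sigma_n\}}]\le1/n$. Since $G_{\rho_n}>\varepsilon$ on $\{\rho_n<\tau\}$, it follows that
$$P(\rho_n<\tau)\le\frac1{n\varepsilon}.$$
Hence $P(\tau\le\rho_n\le\sigma_n)\to1$. By right-continuity, $Y_{\rho_n}\to Y_\tau$ in probability, and by domination also in $L^1$.

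Finally, use (9) with $\rho=0$, then (10) and (7). This gives
$$W_0(\bar\omega)\le m(\sigma_n)+\alpha_{0,T}(P)\le E[Y_{\rho_n}]+\alpha_{0,\rho_n}(P)+\varepsilon+1/n.$$
By Lemma 3, $\alpha_{0,\rho_n}(P)\le\alpha_{\sigma_n+}(P)\to\alpha_{\tau+}(P)$. Letting $n\to\infty$ completes the proof. ∎

## 6. Proof of Theorem 1

The first equality in (2) is Lemma 3(vi), and $\sup\inf\le\inf\sup$ always holds.

### Part (a)

Take $\Lambda=\sup_{t\in\mathbb D}|Y_t|$. By right-continuity,
$$J(\tau,P)=\lim_n\big(E^P[Y_{\tau^{(n)}}]+\alpha_{0,\tau^{(n)}}(P)\big)\le R_0(P).$$
Conversely, $\alpha_{0,\rho}\le\alpha_{\rho+}$ for $\rho\in\mathcal S_{0,T}$. Therefore
$$\sup_{\tau\in\mathcal T}J(\tau,P)=R_0(P),\qquad v=V_0(\bar\omega).\tag{11}$$
For each $\varepsilon>0$, Propositions 6 and 7 now give $\tau\in\mathcal T$ with $\inf_PJ(\tau,P)\ge v-\varepsilon$.

### Part (b)

Let $Y^k\downarrow Y$ with each $Y^k$ regular, and let $J^k$ be the payoff for $Y^k$. Use the common bound $\Lambda=\sup_{t\in\mathbb D}(|Y_t|+|Y^1_t|)$. By Proposition 6 and (11), there are Borel subsolutions $W^k$ for $Y^k$ with $W_0^k(\bar\omega)\ge v$.

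The expression (4) is monotone in $(Y,h)$ and is at least $Y_s(\omega)$. Hence, for $n\ge m$, the family $Y^m\vee\sup_{k\ge n}W^k$ is a Borel subsolution for $Y^m$. By Proposition 7,
$$\tau_{m,n}=\inf\Big\{t\in\mathbb D:\sup_{k\ge n}W^k_t\le Y^m_t+1/m\Big\}$$
satisfies $J^m(\tau_{m,n},P)\ge v-1/m$ for all $P\in\mathcal P$.

These times are nonincreasing in $n$ and nondecreasing in $m$. Put
$$\tau_m=\lim_n\downarrow\tau_{m,n},\qquad\tau^*=\lim_m\uparrow\tau_m\in\mathcal T.$$
Right-continuity of $Y^m$ and Lemma 3(v) give $J^m(\tau_m,P)\ge v-1/m$. For $l\le m$ we have $Y^m\le Y^l$ and $\tau_m\le\tau^*$, so
$$v-1/m\le E^P[Y^l_{\tau_m}]+\alpha_{\tau^*+}(P).$$
Let $m\to\infty$, using the regularity of $Y^l$. Then let $l\to\infty$, using dominated convergence. We obtain $v\le J(\tau^*,P)$ for every $P\in\mathcal P$, as required.

It remains to check the three listed cases. In case 1, take $Y^k=Y$. In case 3, take bounded continuous $g_k\downarrow g$ and $Y^k_t=g_k(t,X_t)$.

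In case 2, put
$$Y^k_t=\max_{0\le u\le t}\{Y_u-k(t-u)\}.$$
The set $\{Y_t^k\ge c\}$ is the projection of a Borel subset of $\Omega\times[0,t]$ with compact sections. Such a projection is Borel [Ke, Theorem 18.18]. As $Y^k_t$ depends only on $\omega^t$, it is $\mathcal F_t$-measurable.

The path $t\mapsto Y^k_t+kt$ is nondecreasing, and it is right-continuous because $Y$ is upper semicontinuous from the right. Thus $Y^k$ is càdlàg without downward jumps. Also $|Y^k|\le\sup_t|Y_t|$, so $Y^k$ is a regular reward by Fatou's lemma. Finally $Y^k\downarrow Y$, because each path of $Y$ is bounded above and upper semicontinuous from the left.

### Part (c)

The upper value is unchanged, by the proof of (11). Given $\tau\in\mathcal T$ and $\varepsilon>0$, put $M_t=\inf_{\tau\le u\le t}Y_u$ for $t\ge\tau$, and
$$\tau'=\inf\{t\ge\tau:M_t\le Y_\tau-\varepsilon\}\wedge T.$$
The path $M$ is nonincreasing and right-continuous, with $M_\tau=Y_\tau$. For $t<T$ it follows that
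$$\{\tau'\le t\}=\{\tau<t,\ M_t\le Y_\tau-\varepsilon\}\in\mathcal F_t.$$
So $\tau'$ is a raw stopping time, and $\tau'>\tau$ unless $\tau=T$. Since $Y_u>Y_\tau-\varepsilon$ on $[\tau,\tau')$, the hypothesis gives $Y_{\tau'}\ge Y_\tau-\varepsilon$. Hence $U(Y_{\tau'})\ge U(Y_\tau)-\varepsilon$, and (c) follows from (a). ∎

## 7. Proof of Theorem 2

By (11), we can choose $P_n\in\mathcal P$ with $R_0(P_n)\to v$. Since $R_0(P_n)\ge\inf Y+\alpha_{0,T}(P_n)$, the sequence lies in some $\mathcal K_c$. Passing to a subsequence, we have $P_n\to P^*\in\mathcal P$, setwise in case (i) and weakly in case (ii). We must show that
$$E^{P^*}[Y_\rho]+\alpha_{0,\rho}(P^*)\le v\qquad(\rho\in\mathcal S_{0,T}).\tag{12}$$

In case (ii), the $P^*$-continuity sets in $\mathcal F_t$ form an algebra that generates $\mathcal F_t$. By Lemma 4, we may then assume that each $\{\rho=t\}$ is a $P^*$-continuity set. In both cases, $1_{\{\rho=t\}}P_n\to1_{\{\rho=t\}}P^*$ in the respective sense. Hence
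$$E^{P^*}[Y_\rho]\le\liminf_nE^{P_n}[Y_\rho].\tag{13}$$

By Lemma 3(iv), choose $P'_n=P_n$ on $\mathcal F_\rho$ with $\alpha_{0,T}(P_n')\le\alpha_{0,\rho}(P_n)+1/n$. Along a further subsequence, $\alpha_{0,\rho}(P_n)\to a$ and $P_n'\to P'$. Compactness of $\mathcal K_c$ for every $c>a$ gives $\alpha_{0,T}(P')\le a$.

We claim that $P'=P^*$ on $\mathcal F_\rho$. This is immediate in case (i). In case (ii), let $h\ge0$ be bounded, continuous and $\mathcal F_t$-measurable. Then
$$E^{P^*}[h1_{\{\rho=t\}}]=\lim_nE^{P_n'}[h1_{\{\rho=t\}}]\le\lim_nE^{P'_n}[h]=E^{P'}[h].$$
Thus $1_{\{\rho=t\}}P^*\le P'$ on $\mathcal F_t$. Apply this to $A\cap\{\rho=t\}$ with $A\in\mathcal F_\rho$, and sum over $t$. This gives $P^*\le P'$ on $\mathcal F_\rho$, and the claim follows because both are probability measures.

By Lemma 3(iv), $\alpha_{0,\rho}(P^*)\le a$. Together with (13), this proves (12).

If $Y$ is regular, Theorem 1(b) now gives $J(\tau,P^*)\le v\le J(\tau^*,P)$ for all $\tau$ and $P$. This is the saddle point property. ∎

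## 8. Models covered

### Sublinear expectations

Let $\mathcal Q_s(\omega)=\mathcal Q_s(\omega^s)\subset\mathfrak M_s(\omega)$ be nonempty sets with analytic graphs. Assume that they are stable under conditioning and under pasting of measurable kernels. This is the structural Assumption 2.1 of [NZ], and we need it only at deterministic times.

For $P\in\mathfrak M_s(\omega)$, let $\alpha_{s,t}(P)=0$ if $P$ agrees on $\mathcal F_t$ with a member of $\mathcal Q_s(\omega)$. Otherwise let $\alpha_{s,t}(P)=\infty$. The zero set is a projection of an analytic set, so (A1) holds, and (A3) is clear.

If the left side of (A2) vanishes, so does the right side, by stability under conditioning. Suppose the right side vanishes. By (L3), select measurably a member of $\mathcal Q_s(\cdot)$ that agrees with $P^{s,\cdot}$ on $\mathcal F_t$. Paste this kernel to a member of $\mathcal Q_r(\omega)$ that agrees with $P$ on $\mathcal F_s$. The result agrees with $P$ on $\mathcal F_t$, so the left side vanishes.

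Theorems 1 and 2 therefore apply without Assumptions 3.1–3.3 of [NZ]. After a change of sign, their rewards satisfy the conditions on $Y$ in Theorem 1(b), Theorem 1(c) and Theorem 2(ii). For the saddle point we need compactness only at time $0$.

### Penalties on drift, volatility and jumps

Let the state space be $\mathbb R^d$. Let $g(t,\omega,b,c,F)\in[0,\infty]$ be Borel, depend on $\omega$ only through $\omega^t$, and vanish at the triplet of some fixed Lévy process with paths in $\Omega$. Put
$$\alpha_{s,t}(P)=E^P\int_s^tg(u,X,b^P_u,c^P_u,F^P_u)\,du$$
if $X$ is a $P$-semimartingale on $[s,t]$ with absolutely continuous characteristics having densities $(b^P,c^P,F^P)$. Otherwise put $\alpha_{s,t}(P)=\infty$.

These laws form a Borel set, and the densities have versions that are Borel in $(P,u,\omega)$ [NN1]. This gives (A1). Conditioning and pasting preserve the semimartingale property and the characteristics on the corresponding time intervals [NN2, Sections 3–4]. This gives (A2). The fixed Lévy process gives (A3).

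### The model of Bayraktar, Karatzas and Yao

Take continuous paths, and let $\mu$ be Wiener measure. Let $g=f(t,\omega,b)$ when $(c,F)=(I,0)$, and $g=\infty$ otherwise, where $f(t,\omega,0)=0$. Write $\theta^P=b^P$.

Also set $\alpha_{s,t}(P)=\infty$ unless $P$ is equivalent on $\mathcal F_t$ to the Brownian continuation of its history up to time $s$. Equivalence is a Borel relation. It holds on $\mathcal F_t$ exactly when it holds at an intermediate time and almost surely for the conditional laws. Hence (A1)–(A3) persist.

With raw predictable versions of $Y$ and $f$, the game $J$ is that of [BKY]. Their rewards are regular: apply their quasi-left-continuity condition to a sequence of stopping times that starts at $0$.

Their conditional minimax theorem at a stopping time $\nu$ also follows. Redefine $f(t,\cdot,z)=\infty$ for $t<\nu$ and $z\neq0$, so that $\mathcal P$ becomes their set $\mathcal Q_\nu$. Replace $Y_t$ by $-\|Y\|_\infty$ for $t<\nu$. The new reward is regular, because for $\tau_n\uparrow\tau$ its value at $\tau_n$ is at most
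$$Y_{\tau_n\vee\nu}-(Y_\nu+\|Y\|_\infty)1_{\{\tau<\nu\}}.$$
Theorem 1(b) gives an optimal $\tau^*$, which we may replace by $\tau^*\vee\nu$. Put
$$\xi=\operatorname*{ess\,inf}_{Q\in\mathcal Q_\nu}E^Q\Big[Y_{\tau^*}+\int_\nu^{\tau^*}f(t,\theta^Q_t)\,dt\,\Big|\,\mathcal F_\nu\Big].$$
This family is directed downward, and every $Q$ equals $\mu$ on $\mathcal F_\nu$. In the notation of [BKY], it follows that $E^\mu[\xi]=v\ge E^\mu[\overline V(\nu)]$. Since $\xi\le\underline V(\nu)\le\overline V(\nu)$, all three are equal a.s.

**Corollary 8.** *In the model of [BKY], suppose that $f(t,\omega,\cdot)$ is convex and lower semicontinuous, and that $f(t,\omega,z)\ge\varepsilon|z|^2-\ell$ for constants $\varepsilon,\ell>0$. Then every bounded regular reward admits a saddle point $(\tau^*,Q^*)$ with $Q^*\sim\mu$.*

The lower bound on $f$ is equivalent to their hypothesis (H2). Convexity and lower semicontinuity hold for the $f$ supplied by their representation theorem. Their saddle point theorem also allows some nonconvex $f$, which this corollary does not cover.

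*Proof.* First drop the equivalence requirement from $\alpha$. Each $Q\in\mathcal K_c$ has a square-integrable drift. Hence $Q\ll\mu$, with relative entropy
$$\tfrac12E^Q\int_0^T|\theta^Q_t|^2dt\le\frac{c+\ell T}{2\varepsilon}$$
(see [F]). So the densities of the members of $\mathcal K_c$ are uniformly integrable.

For $Q\ll\mu$, write the density process as $L=1+\int H\,dX$. Then $H=0$ a.e. on $\{L=0\}$, and
$$\alpha_{0,T}(Q)=E^\mu\int_0^T1_{\{L_t>0\}}L_tf(t,H_t/L_t)\,dt.$$
This is convex in $Q$. If the densities converge in $L^1(\mu)$, then $(L,H)$ converges in $dt\otimes\mu$-measure. By Fatou's lemma, $\mathcal K_c$ is therefore norm closed. Being convex and uniformly integrable, it is weakly sequentially compact in $L^1(\mu)$. Theorem 2(i) gives a minimizer $Q\ll\mu$ of $\sup_\tau J(\tau,\cdot)$.

We now modify $Q$ to make it equivalent to $\mu$. Let $M=\sup|Y|$ and $A_t=\int_0^tf(u,\theta^Q_u)\,du$. Let $\tilde C_t$ be a right-continuous version of $E^Q[A_T-A_t\mid\mathcal F_{t+}]$. Put $\zeta=\inf\{t:\tilde C_t\ge2M\}\wedge T$, taking a version in $\mathcal T$. Let $Q^*$ have density $L_\zeta$. It agrees with $Q$ on $\mathcal F_{\zeta+}$ and has drift $\theta^*=\theta^Q1_{[0,\zeta]}$.

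Given $\tau\in\mathcal T$, let $\tau'=\tau$ on $\{\tau<\zeta\}$ and $\tau'=T$ elsewhere. On $\{\zeta\le\tau,\ \zeta<T\}$, the payoff under $Q^*$ is at most
$$M+A_\zeta\le-M+A_\zeta+\tilde C_\zeta\le E^Q[Y_T+A_T\mid\mathcal F_{\zeta+}].$$
On the complement, $(\tau,Q^*)$ and $(\tau',Q)$ have the same expected payoff. Hence $J(\tau,Q^*)\le J(\tau',Q)$, and $Q^*$ is also a minimizer.

Since $\tilde C<2M$ before $\zeta$, every stopping time $\eta$ satisfies
$$\varepsilon E^{Q^*}\Big[\int_\eta^T|\theta_t^*|^2dt\,\Big|\,\mathcal F_{\eta+}\Big]\le2M+\ell T.$$
Let $B^*=X-\int\theta^*dt$, a Brownian motion under $Q^*$. Then $-\int\theta^*dB^*$ is a continuous BMO martingale under $Q^*$. Its stochastic exponential is therefore a strictly positive, uniformly integrable martingale [Ka, Theorem 2.3]. By Girsanov's theorem, its terminal value is $d\mu/dQ^*$.

Thus $Q^*\sim\mu$, and $Q^*$ is a minimizer in the original model. Theorem 1(b), applied in that model, supplies $\tau^*$. ∎

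## 9. Sharpness

Theorem 1 covers right-continuous paths and upper semicontinuous paths. The first two examples show that upper semicontinuity from one side is not enough.

**Example A (upper semicontinuity fails at a single time).** Take the model of [BKY] with $f\equiv0$, so that $U(\xi)=\operatorname{ess\,inf}\xi$. Put
$$t_n=T2^{-n},\qquad B_n=\{X_{t_n}>X_{t_{n+1}}\},\qquad Y_t=\sum_{n\ge0}1_{\{t=t_n\}}1_{B_n}.$$
The paths are upper semicontinuous at every $t>0$.

Under every $P\sim\mu$, we have $P(B_0\cup\dots\cup B_N)\to1$. Stopping at the first success among the times $t_N<\dots<t_0$ shows that $v=1$.

Suppose $Y_\tau=1$ a.s. Then $\tau>0$ a.s., so $\mu(\tau>t_n)>0$ for some $n\ge1$. This event is independent of $B_0,\dots,B_{n-1}$. With positive probability it occurs while all of those events fail, and then $Y_\tau=0$. This contradiction shows that $\sup_\tau U(Y_\tau)=0$.

**Example B (paths upper semicontinuous from the right).** Let $\mathcal N=\{0,1,\dots\}^{\mathbb N}$. There are disjoint coanalytic sets $K_0,K_1\subset\mathbb R$ that no Borel set separates [Ke, §35.A]. Write $\mathbb R\setminus K_i$ as the projection of a closed set $F_i\subset\mathbb R\times\mathcal N$. The set
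$$F=\{(x,i^\frown y):i\in\{0,1\},\ (x,y)\in F_i\}$$
is closed and has nonempty sections. It has no Borel selector, since the first digit of a selector would separate $K_0$ from $K_1$.

Split $[0,1)$ into consecutive intervals $[a,b)$ of relative lengths $1/2,1/4,\dots$, and repeat inside each piece. Recording the successive pieces that contain a point defines a right-continuous bijection $\beta:[0,1)\to\mathcal N$ with continuous inverse.

Take real continuous paths, $T=2$, $\bar\omega=0$ and $\alpha\equiv0$. Let $Y_t=1$ if $1\le t<2$ and $(X_1,\beta(t-1))\in F$, and let $Y_t=0$ otherwise. Every path of $Y$ is upper semicontinuous from the right.

For each $P$, (L3) gives a Borel map $\phi$ with $(X_1,\phi(X_1))\in F$ $P$-a.s. Stopping at $1+\beta^{-1}(\phi(X_1))$ shows that $v=1$.

Since $\mathcal P$ contains every Dirac measure on a path starting at $0$, $U(Y_\tau)>0$ would force $Y_\tau=1$ on every path $\omega_x(t)=xt$. Then $x\mapsto\beta(\tau(\omega_x)-1)$ would be a Borel selector of $F$. Hence $\sup_{\tau\in\mathcal T}U(Y_\tau)=0$.

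**Example C (attainment needs the right-continuous filtration).** Take a single measure under which $X_t=t$ or $X_t=-t$, each with probability $1/2$, and let $Y=X$. The value $T/2$ is attained only by stopping at $0$ on the second path and at $T$ on the first. No raw stopping time does this.
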